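\documentclass[12pt]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbH}{{\mathbb H}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Small covers of right-angled polytopes]{Small covers of compact
and ideal right-angled polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $P\subset\bbH^n$ be a compact or ideal right-angled polytope, and
let $\Gamma$ be a torsion-free subgroup of its reflection group of
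index $2^n$ or $2^{n-1}$, respectively. We prove that for $n\geq3$ the
mod $2$ cohomology ring of $\bbH^n/\Gamma$ determines the pair
$(P,\Gamma)$ up to congruence, and that every isomorphism between two
such rings comes from an isometry. For all $n\geq2$, every isometry
between two such manifolds preserves their tilings. Both results fail
for larger index, and for polytopes with vertices of both kinds.
\end{abstract}

\maketitle

\section{Introduction}

Let $P\subset\bbH^n$ be a right-angled polytope of finite volume, with
reflection group $W$. A torsion-free subgroup $\Gamma\subset W$ has
index at least $2^n$ if $P$ is compact, and at least $2^{n-1}$ if $P$
is {\em ideal}, meaning that all its vertices are at infinity. When
this bound is attained, the manifold $\bbH^n/\Gamma$ is called a {\em
small cover of $P$} \cite{DJ}. Garrison and Scott \cite{GS} proved that
two small covers of one compact {\em regular} polytope are isometric
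only if the subgroups differ by a symmetry of the polytope. Their proof
identifies the shortest closed geodesics, and this step depends on
regularity.

In this paper we remove regularity, allow the polytope to vary and to
be ideal, and replace the metric by a much weaker invariant. For
$n\geq3$ we show that every isomorphism between the mod $2$ cohomology
rings of two small covers is induced by a congruence of the polytopes
that matches the subgroups (Theorem~\ref{thm:main}). For $n\geq2$ we
show that the deck group is exactly the group of isometries acting
trivially on $H^1(\,\cdot\,;\bbZ_2)$ (Theorem~\ref{thm:kernel}). Thus
every isometry preserves the tiling, in dimension $2$ as well. We end
with examples in dimensions $3$ and $4$ showing that the index cannot
be raised and that finite and ideal vertices cannot be mixed.

The closest earlier result is that of Buchstaber, Erokhovets, Masuda,
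Panov and Park \cite{BEMPP}, who proved that the cohomology ring
determines the polytope and the subgroup for compact polytopes of
dimension $3$. Fan, Ma and Wang \cite{FMW} extended the method, for
topological toric manifolds, to flag spheres of any dimension that
satisfy their separable circuit condition. We know of no proof that
this condition holds for all compact right-angled $4$-polytopes.
Erokhovets \cite{E} treated the closed manifolds given by the canonical
$3$-coloring of a truncated ideal $3$-polytope. Those arguments use the
cohomology of moment-angle manifolds. Ours instead lifts an isomorphism
directly to the face rings, under a connectivity hypothesis that
follows from the separable circuit condition
(Remark~\ref{rem:scc}). It settles dimension $4$, the last in which
compact right-angled polytopes exist \cite{PV}, and it covers the
cusped small covers of all ideal polytopes of dimension at least $3$.
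For instance, the $56$ orientable small covers of the $120$-cell found
by Ma and Zheng \cite{MZ} have pairwise non-isomorphic mod $2$
cohomology rings.

\section{Definitions and preliminary facts}

Let $K$ be a finite simplicial complex. We write $N(u)$ for the set of
vertices adjacent to $u$, and $N[u]=N(u)\cup\{u\}$. A {\em non-edge} is
a pair of distinct non-adjacent vertices. If $S$ is a set of vertices,
$K\setminus S$ is the full subcomplex on the remaining ones. The
complex is {\em flag} if pairwise adjacent vertices always span a
simplex.

\begin{definition}\label{def:unsplit}
A flag complex $K$ is {\em unsplittable} if $K\setminus S$ is nonempty
and connected whenever $S$ spans a cone or a suspension, that is,
whenever
\begin{enumerate}
\item[(a)] $S=\{u\}\cup L$ with $L\subset N(u)$, or
\item[(b)] $S=\{u,v\}\cup L$ with $uv$ a non-edge and
$L\subset N(u)\cap N(v)$.
\end{enumerate}
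\end{definition}

We use the following facts about face rings \cite[Chapters II and
III]{St}. Let $k$ be a field and let $K$ be Cohen--Macaulay over $k$,
of dimension $d-1$. Every simplex then lies in a {\em top simplex},
one with $d$ vertices. Any two top simplices are joined by a chain of
top simplices in which consecutive members share $d-1$ vertices, and
the closed star of each vertex is Cohen--Macaulay of dimension $d-1$.
The face ring $k[K]$ is the polynomial ring on the vertices modulo the
squarefree monomials that are not simplices. We regard a linear form as
a function on the vertices, by taking coefficients. A {\em parameter
space} is a subspace $\Theta\subset k[K]_1$ that restricts
isomorphically to the functions on each top simplex. A basis of
$\Theta$ is a regular sequence, and any homogeneous lift of a basis of
$k[K]/(\Theta)$ is a basis of $k[K]$ over the polynomial ring
$k[\Theta]$. The complex $K$ is {\em doubly Cohen--Macaulay} if, in
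addition, $K\setminus v$ is Cohen--Macaulay of dimension $d-1$ for
every vertex $v$.

Now let $P\subset\bbH^n$, $n\geq2$, be a right-angled polytope of
finite volume. Its {\em nerve} $K=K_P$ has a vertex $v$ for each facet
$F_v$, and a simplex for each set of facets with a common point in
$\bbH^n$. Let $H_v$ be the hyperplane spanned by $F_v$ (a {\em wall}),
let $s_v$ be the reflection in it, and let $W=W_P$ be the group the
$s_v$ generate. Let $e_v\in\bbR^{n,1}$ be the outward unit normal to
$F_v$. We recall from \cite{V} that $\ip{e_u}{e_v}=0$ for an edge $uv$,
that $\ip{e_u}{e_v}\leq-1$ for a non-edge, and that the cone
\[
C=\{y\;|\;\ip{y}{e_v}\leq0\text{ for all }v\}
\]
lies in the closed future light cone. Its projectivization is the
closure $\bar P$ of $P$ in the Klein model, an ordinary convex
polytope. A face of $\bar P$ of codimension $j$ lies in exactly $j$
facets, unless it is an ideal vertex. We call $P$ {\em pure} if it is
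compact or ideal, and put $d=n$ in the first case and $d=n-1$ in the
second.

\begin{proposition}\label{prop:nerve}
The nerve $K$ is flag, and it has the following properties.
\begin{enumerate}
\item If $n\geq3$, then $K$ is unsplittable.
\item If $n\geq3$ or $P$ is compact, then each facet is disjoint from
at least two others.
\item If $P$ is pure, then $K$ is doubly Cohen--Macaulay of dimension
$d-1$, over every field.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $u$. For $y\in C$ and $0\leq t\leq1$ put
$y_t=y-t\ip{y}{e_u}e_u$. This path stays in $C$ and ends on $\bar F_u$.
It does not change $\ip{y}{e_x}$ for $x\in N(u)$, and it does not
increase $\ip{y}{y}$. So if some neighbors of $F_u$ have a common point
in $\bbH^n$, they have one in $F_u$. By induction, $K$ is flag.

For a non-edge $uv$, put $c=-\ip{e_u}{e_v}$, $p_u=e_v+ce_u$ and
$p_v=e_u+ce_v$. Taking inner products with the normals shows that
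$p_u\in\bar F_u$ and $p_v\in\bar F_v$, and that both points lie in
$\bar F_x$ for every $x\in N(u)\cap N(v)$.

(1) Let $S$ be as in Definition~\ref{def:unsplit}, and let $U$ be the
union of the $\bar F_x$ with $x\in S$. In case (a), the paths $y_t$
retract $U$ onto $\bar F_u$. In case (b) with $c=1$, we have $p_u=p_v$,
so $U$ is star-shaped. In case (b) with $c>1$, the sets $\bar F_u$ and
$\bar F_v$ are disjoint, while any subfamily omitting one of them has a
common point. The nerve of this convex cover of $U$ thus consists of
two simplices meeting in a common face, possibly empty. In all cases
$U$ is homotopy equivalent to one or two points. As $n\geq3$, Alexander
duality shows that $\partial\bar P\setminus U$ is nonempty and
connected. It stays connected after we delete the faces of dimension at
most $n-3$. What remains consists of the open facets not in $S$ and the
open ridges between them. Hence $K\setminus S$ is nonempty and
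connected.

(2) If $F_u$ met all other facets, $C$ would contain the spacelike
vector $-e_u$. If $F_v$ were the only facet disjoint from $F_u$, then
$N(v)\subset N(u)$, so $p_v$ would lie on every facet of the convex
polytope $\bar F_v$. Both are impossible.

(3) The nerve is the $(d-1)$-skeleton of the boundary of the polar
polytope $\bar P^*$. The faces of $\bar P^*$ that miss a vertex $v$ are
the faces of the facets that miss $v$, and $\partial\bar P^*$ has a
shelling in which those facets come first \cite[Section~8.2]{Z}. So $K$
and $K\setminus v$ are $(d-1)$-skeleta of shellable polytopal complexes
of dimension $n-1$. Such skeleta are Cohen--Macaulay \cite{BW}.
\end{proof}

For the rest of this section $P$ is pure. A {\em characteristic
function} is a homomorphism $\lambda:W\rightarrow(\bbZ_2)^d$ that maps
$\{s_v\;|\;v\in\sigma\}$ to a basis for every top simplex $\sigma$. The
next statement is in \cite{GS} for compact $P$.

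\begin{proposition}
Every torsion-free subgroup $\Gamma\subset W$ has index at least $2^d$.
Those of index $2^d$ are the kernels of the characteristic functions.
\end{proposition}

\begin{proof}
For a simplex $\sigma$, let $W_\sigma=\langle s_v\;|\;v\in\sigma\rangle
\cong(\bbZ_2)^{|\sigma|}$. Every finite subgroup of $W$ is conjugate
into some $W_\sigma$, so the kernel of a characteristic function is
torsion-free. If $\Gamma$ is torsion-free, each $W_\sigma$ acts freely
on $W/\Gamma$, which gives the bound.

Suppose the index is $2^d$, and let $\tau\cup\{u\}$ and $\tau\cup\{v\}$
be top simplices. Then $W_\tau$ has two orbits on $W/\Gamma$. Both
$s_u$ and $s_v$ exchange these orbits and commute with $W_\tau$. So on
one orbit $s_v$ agrees with $ts_u$ for some $t\in W_\tau$. Both maps
are involutions, so they agree on the other orbit too. Passing along
chains of top simplices, we see that all the $W_\sigma$, with $\sigma$
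a top simplex, induce the same simply transitive permutation group. It
is therefore the image of $W$, and $\Gamma$ is the kernel of the action.
\end{proof}

\begin{definition}
The {\em small cover} defined by $\lambda$ is
$M_\lambda=\bbH^n/\Gamma_\lambda$, where $\Gamma_\lambda=\ker\lambda$.
Let $M_\mu$ be a small cover of a polytope $Q$. An {\em equivalence}
$M_\lambda\rightarrow M_\mu$ is a map induced by an isometry $a$ of
$\bbH^n$ such that $aP=Q$ and $a\Gamma_\lambda a^{-1}=\Gamma_\mu$.
\end{definition}

For $P=Q$ this gives the equivalence relation of \cite{GS}. By
\cite[Section~4]{DJ}, $H^*(W;\bbZ_2)=\bbZ_2[K]$, where $v$ is the
homomorphism $W\rightarrow\bbZ_2$ that is nonzero on $s_v$ and on no
other generator. The coordinates of $\lambda$ span a parameter space
$\Theta_\lambda$, and their common kernel is $\Gamma_\lambda$. In the
compact case the following description is due to Davis and
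Januszkiewicz.

\begin{proposition}\label{prop:ring}
Restriction from $W$ to $\Gamma_\lambda$ identifies
$H^*(M_\lambda;\bbZ_2)$ with $\bbZ_2[K]/(\Theta_\lambda)$. The image
$\bar v$ of $v$ assigns to $\gamma\in\Gamma_\lambda$ the parity of the
number of hyperplanes in the orbit $\Gamma_\lambda H_v$ that separate a
generic point $y$ from $\gamma y$.
\end{proposition}

\begin{proof}
If $\theta\in H^1(B;\bbZ_2)$ is not a zero divisor, the Gysin sequence
shows that the corresponding double cover of $B$ has cohomology
$H^*(B;\bbZ_2)/(\theta)$. Apply this $d$ times, to a basis of
$\Theta_\lambda$. The homomorphism $v$ counts crossings with the orbit
$WH_v$. For a top simplex $\sigma$ containing $v$, the group $W_\sigma$
preserves $H_v$ and $W=\Gamma_\lambda W_\sigma$. So
$WH_v=\Gamma_\lambda H_v$.
\end{proof}

\section{The main theorem}

In the next three lemmas, $K$ is an unsplittable flag complex that is
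doubly Cohen--Macaulay over $k$, of dimension $d-1\geq1$. We fix a
parameter space $\Theta$ in $R=k[K]$, put $A=R/(\Theta)$, and denote
images in $A$ by a bar. For distinct vertices $v$ and $w$, let $O(v,w)$
be the set of vertices outside
\[
S(v,w)=\{v,w\}\cup\bigl(N(v)\cap N(w)\bigr).
\]
For $x\in O(v,w)$, let $\Delta_x$ be the closed star of $x$ in
$K\setminus\{v,w\}$.

\begin{lemma}\label{lem:stars}
The complexes $\Delta_x$ are Cohen--Macaulay of dimension $d-1$, and
together they contain all vertices except $v$ and $w$. There is at
least one of them, and any two are joined by a chain in which
consecutive members share a top simplex. Moreover, $\bar v$ and
$\bar w$ are linearly independent.
\end{lemma}

\begin{proof}
A vertex $x\in O(v,w)$ is non-adjacent to one of the two vertices, say
$w$. Then $\Delta_x$ is the star of $x$ in $K\setminus v$, so it is
Cohen--Macaulay of dimension $d-1$. The set $S(v,w)$ has the form (a)
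or (b), so $O(v,w)$ is nonempty and spans a connected subcomplex. If
$x,y\in O(v,w)$ are adjacent, the edge $xy$ lies in a top simplex of
$\Delta_x$, and this simplex also belongs to $\Delta_y$.

If $y\in N(v)\cap N(w)$, then $S(v,w)\setminus\{y\}$ again has the form
(a) or (b). So $y$ has a neighbor $x\in O(v,w)$, and $y\in\Delta_x$.
Finally, an element of $\Theta$ supported on $\{v,w\}$ vanishes on a
top simplex of some $\Delta_x$, and hence is zero.
\end{proof}

The proof of the next lemma imitates the gluing of infinitesimally
rigid frameworks. The connection between rigidity and face rings is due
to Lee \cite{L}.

\begin{lemma}\label{lem:flex}
Let $v\neq w$, and let $\ell,\ell'\in R_1$ satisfy
$\bar w\bar\ell=\bar v\bar\ell'$. Then $\ell$ agrees with an element of
$\Theta$ on $N[w]\setminus\{v\}$. Also, $\bar v\bar w\neq0$ if $v$ and
$w$ are adjacent.
\end{lemma}

\begin{proof}
Choose a basis $\theta_1,\ldots,\theta_d$ of $\Theta$ and write
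\[
w\ell-v\ell'=\sum_i\theta_iz_i,\qquad z_i\in R_1.
\]
For $x\in O(v,w)$, the left side vanishes in the quotient
$k[\Delta_x]$, where the $\theta_i$ form a regular sequence. By
exactness of the Koszul complex, there is an alternating matrix
$\omega^x$ over $k$ with $z_i=\sum_j\omega^x_{ij}\theta_j$ on the
vertices of $\Delta_x$. These equations on any one top simplex already
determine $\omega^x$. By Lemma~\ref{lem:stars}, all the $\omega^x$ are
equal to one matrix $\omega$, and $z_i-\sum_j\omega_{ij}\theta_j$ is
supported on $\{v,w\}$. Since
$\sum_{i,j}\omega_{ij}\theta_i\theta_j=0$, we may replace $z_i$ by this
difference. We obtain $\theta,\theta'\in\Theta$ such that
\begin{equation}\label{eq:exact}
w(\ell-\theta)=v(\ell'-\theta')\quad\text{in }R.
\end{equation}
For $y\in N[w]\setminus\{v\}$, the monomial $wy$ is nonzero and does
not occur on the right. So $\ell=\theta$ on $N[w]\setminus\{v\}$, and
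likewise $\ell'=\theta'$ on $N[v]\setminus\{w\}$.

If $\bar v\bar w=0$, take $\ell=v$ and $\ell'=0$. Each of the two sets
just mentioned contains a top simplex, so $\theta=\theta'=0$. Then
\eqref{eq:exact} says that $vw=0$ in $R$.
\end{proof}

The last lemma says that the only first-order deformations of $A$ of
degree $-1$ are those supplied by $R$. It was suggested by the
computation of the deformations of face rings by Altmann and
Christophersen \cite{AC}, though we do not use their results.

\begin{lemma}\label{lem:deform}
Suppose that an element $\ell_{uv}=\ell_{vu}\in A_1$ is given for each
non-edge $uv$, and that $\bar w\ell_{uv}=\bar v\ell_{uw}$ whenever $uv$
and $uw$ are non-edges. Then there is a $k$-valued function $\phi$ on
the vertices such that
\[
\ell_{uv}=\phi(u)\bar v+\phi(v)\bar u\quad\text{for every non-edge }uv.
\]
\end{lemma}

\begin{proof}
Fix a non-edge $uv$ and lift $\ell_{uv}$ to $\ell\in R_1$. Let
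$x\in O(u,v)$, and suppose by symmetry that $ux$ is a non-edge. Then
$\bar x\ell_{uv}=\bar v\ell_{ux}$, so by Lemma~\ref{lem:flex} the form
$\ell$ agrees on $\Delta_x$ with some $\theta^x\in\Theta$. An element
of $\Theta$ is determined by its values on a top simplex. By
Lemma~\ref{lem:stars}, the $\theta^x$ are all equal to one element
$\theta$, and $\ell-\theta$ is supported on $\{u,v\}$. Thus there are
unique scalars with
\[
\ell_{uv}=c(u,v)\bar v+c(v,u)\bar u.
\]

If $v$ and $w$ are adjacent vertices of $K\setminus N[u]$, the
hypothesis now reads $c(u,v)\bar v\bar w=c(u,w)\bar v\bar w$. By
Lemma~\ref{lem:flex}, $c(u,v)=c(u,w)$. As $K\setminus N[u]$ is
connected, $c(u,v)$ depends only on $u$, and we call it $\phi(u)$.
\end{proof}

We can now lift isomorphisms to the face rings. The final step of the
proof is an easy graded case of the theorem of Bruns and Gubeladze
\cite{BG} that a face ring determines its complex.

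\begin{theorem}\label{thm:lift}
Let $K$ and $K'$ be doubly Cohen--Macaulay over $k$, of the same
dimension $d-1\geq1$, with parameter spaces $\Theta$ and $\Theta'$.
Suppose that $K$ is flag and unsplittable. Then every isomorphism of
graded $k$-algebras
\[
f:k[K]/(\Theta)\longrightarrow k[K']/(\Theta')
\]
is induced by a map $v\mapsto c_v\pi(v)$ that carries $\Theta$ onto
$\Theta'$, where $\pi:K\rightarrow K'$ is a simplicial isomorphism and
the $c_v$ are nonzero scalars.
\end{theorem}

\begin{proof}
Put $R'=k[K']$, $J=\Theta'R'$ and $A'=R'/J$. Since $J$ is generated by
a regular sequence, $J/J^2\cong\Theta'\otimes A'$. We identify this
with $\Theta'\otimes A$ by means of $f$. Choose a lift
$\alpha_0(v)\in R'_1$ of each $f(\bar v)$. For a non-edge $uv$ of $K$,
the product $\alpha_0(u)\alpha_0(v)$ lies in $J$. Let
$\ell_{uv}\in\Theta'\otimes A_1$ be its class. If $uw$ is another
non-edge, then $\bar w\ell_{uv}=\bar v\ell_{uw}$, because both sides
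are the class of $\alpha_0(u)\alpha_0(v)\alpha_0(w)$. Applying
Lemma~\ref{lem:deform} to each coordinate, we find elements
$\phi(v)\in\Theta'$ with
$\ell_{uv}=\phi(u)\otimes\bar v+\phi(v)\otimes\bar u$. Define a linear
map $\alpha:R_1\rightarrow R'_1$ by $\alpha(v)=\alpha_0(v)-\phi(v)$. It
still lifts $f$.

For a non-edge $uv$, the product $q_{uv}=\alpha(u)\alpha(v)$ now lies
in the degree $2$ part of $J^2$, and hence in $k[\Theta']$. Choose
$w\in O(u,v)$, and suppose by symmetry that $uw$ is a non-edge. Then
$\alpha(w)q_{uv}=\alpha(v)q_{uw}$. Since $\bar v$ and $\bar w$ are
independent, $\alpha(v)$ and $\alpha(w)$ are part of a basis of $R'$
over $k[\Theta']$. Therefore $q_{uv}=0$.

Let $B$ be the quotient of the polynomial ring $\Sym(R'_1)$ by the
quadrics $\alpha(u)\alpha(v)$, where $uv$ runs over the non-edges of
$K$. We have just shown that $B$ maps onto $R'$. As $K$ is flag, $A$ is
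the quotient of $\Sym(A_1)$ by the quadrics $\bar u\bar v$. So
$B\rightarrow R'$ becomes an isomorphism modulo $\Theta'$. It splits as
a map of $k[\Theta']$-modules, because $R'$ is free. Its kernel $I$ is
thus a graded module with $I=\Theta'I$, so $I=0$ and $B=R'$.

Extend scalars to an algebraic closure, and let $Z\subset R_1^*$ and
$Z'\subset(R'_1)^*$ be the varieties defined by $R$ and $R'$. Their
irreducible components are the coordinate subspaces given by the top
simplices. The equality $B=R'$ implies that $Z'=(\alpha^*)^{-1}(Z)$.
Thus $Z'$ is invariant under translation by $\ker\alpha^*$, and so
every component of $Z'$ contains $\ker\alpha^*$. No vertex of $K'$ lies
in all top simplices, so $\alpha^*$ is injective. It is bijective,
since $R_1$ and $R'_1$ both have dimension $d+\dim A_1$. Hence it
matches the components of $Z'$ with those of $Z$.

In a doubly Cohen--Macaulay complex, each vertex is the intersection of
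the top simplices that contain it. The one-dimensional intersections of
components are therefore exactly the coordinate axes. It follows that
$\alpha(v)=c_v\pi(v)$ for a bijection $\pi$ of vertices that matches
top simplices. Finally, $\alpha(\Theta)=\Theta'$ because $\alpha$ is
bijective and lifts $f$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $n\geq3$, and let $M_\lambda$ and $M_\mu$ be small covers of
right-angled polytopes $P,Q\subset\bbH^n$, each compact or ideal. Then
every graded ring isomorphism between $H^*(M_\lambda;\bbZ_2)$ and
$H^*(M_\mu;\bbZ_2)$ is induced by an equivalence.
\end{theorem}

\begin{proof}
The group $H^n(M_\lambda;\bbZ_2)$ is nonzero exactly when $P$ is
compact, so the two nerves have the same dimension. By
Propositions~\ref{prop:nerve} and~\ref{prop:ring}, we may apply
Theorem~\ref{thm:lift} with $k=\bbZ_2$. The ring isomorphism is thus
induced by a simplicial isomorphism $\pi:K_P\rightarrow K_Q$ that
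carries $\Theta_\lambda$ to $\Theta_\mu$. Then $s_v\mapsto s_{\pi(v)}$
defines an isomorphism $W_P\rightarrow W_Q$ that carries
$\Gamma_\lambda$ to $\Gamma_\mu$ and induces the given map. By
Mostow--Prasad rigidity, it is conjugation by an isometry $a$ of
$\bbH^n$.

The polytope $aP$ is a tile of the $W_Q$-tiling with the same walls as
$Q$. If $aP\neq Q$, some wall $H$ of $Q$ separates the two. By
Proposition~\ref{prop:nerve}(2), there is a wall of $Q$ disjoint from
$H$. It contains a facet of $Q$ and a facet of $aP$, so it would lie on
both sides of $H$. Hence $aP=Q$.
\end{proof}

\begin{corollary}
For $M_\lambda$ and $M_\mu$ as in Theorem~\ref{thm:main}, each of the
following conditions implies the others: they are equivalent; they are
isometric; they are homeomorphic; their fundamental groups have
isomorphic profinite completions; their mod $2$ cohomology rings are
isomorphic.
\end{corollary}

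\begin{proof}
Only the passage from the fourth condition to the fifth needs comment.
The ring is generated by $H^1$ with quadratic relations. The map from
the cohomology of the profinite completion to that of the group is
bijective in degree $1$ and injective in degree $2$
\cite[I, \S2.6]{Se}. So the completion determines the generators and
the relations.
\end{proof}

Theorem~\ref{thm:lift} also applies to the small covers and quasitoric
manifolds that \cite{DJ} associates to arbitrary simple polytopes. Two
of these are called equivalent if a combinatorial equivalence of the
polytopes matches their characteristic matrices, up to a change of
basis and the signs of columns. Equivalent manifolds are homeomorphic.

\begin{corollary}\label{cor:toric}
Let $P$ be a simple polytope of dimension $n\geq3$ whose nerve is flag
and unsplittable. This holds if the nerve is flag and has no induced
$4$-cycle. Let $Q$ be any simple polytope. Small covers of $P$ and $Q$
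with isomorphic mod $2$ cohomology rings are equivalent, and so are
quasitoric manifolds over $P$ and $Q$ with isomorphic integral
cohomology rings.
\end{corollary}

\begin{proof}
If there is no induced $4$-cycle, the set $L$ in
Definition~\ref{def:unsplit}(b) is a simplex, possibly empty. Each set
$S$ in that definition then spans a contractible complex or two points,
and Alexander duality shows that the nerve is unsplittable.

The cohomology ring determines $n$. The nerve of any simple polytope is
doubly Cohen--Macaulay, by the proof of
Proposition~\ref{prop:nerve}(3). By \cite{DJ}, the rings are the face
rings modulo the rows of the characteristic matrices, with degrees
doubled in the quasitoric case. Apply Theorem~\ref{thm:lift} over
$\bbZ_2$ or $\bbQ$. In the second case each integral class $\bar v$ is
primitive, since it divides a generator of the top cohomology group. So
$c_v=\pm1$, and the lift matches the row lattices, which are the
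kernels of the maps from linear forms onto $H^2$.
\end{proof}

\begin{remark}\label{rem:scc}
The separable circuit condition of \cite{FMW} asks that for each
non-edge $ab$ and each third vertex $u$ there be an induced cycle
through $a$ and $b$, avoiding $u$, whose two open arcs together with
$u$ span a disconnected subcomplex. A flag sphere of positive dimension
with this property is unsplittable. Indeed, case (a) follows from
Alexander duality. In case (b), suppose that $S=\{u,v\}\cup L$
separates $a$ from $b$, and take such a cycle. Both arcs meet
$\{v\}\cup L$, and no edge joins them, so both meet $L$. Then $u$ is
adjacent to both, a contradiction. If $S$ contains all the vertices,
removing a non-edge of $L$ from $S$ returns us to the previous case. So
Corollary~\ref{cor:toric} includes the polytopes covered by \cite{FMW}.
Some hypothesis beyond flagness is needed, as quasitoric manifolds over
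cubes are not determined by their cohomology rings \cite{FGIL}.
\end{remark}

\section{Isometries of small covers}

Right-angled polygons have moduli, so Theorem~\ref{thm:main} cannot
hold for $n=2$. The following result holds in all dimensions, and does
not use Mostow rigidity.

\begin{theorem}\label{thm:kernel}
Let $M_\lambda$ be a small cover of a pure polytope $P\subset\bbH^n$,
$n\geq2$. An isometry of $M_\lambda$ acts trivially on
$H^1(M_\lambda;\bbZ_2)$ if and only if it lies in the deck group
$G=W/\Gamma_\lambda$.
\end{theorem}

\begin{proof}
Write $\Gamma=\Gamma_\lambda$. Let $D$ be the finite group of
isometries of $M_\lambda$ that act trivially, and let
$\widetilde D\subset\Isom(\bbH^n)$ be the group of their lifts. By
Proposition~\ref{prop:ring}, $G\subset D$.

If $P$ is an ideal polygon, $M_\lambda$ is a sphere with at least three
punctures, and the loops around them are distinct in mod $2$ homology.
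So $D$ fixes every puncture. A M\"obius map with three fixed points is
trivial, whence $|D|\leq2$ and $D=G$. From now on we assume that
$n\geq3$ or that $P$ is compact.

The classes $\bar v$ are distinct. For $n\geq3$ this is
Lemma~\ref{lem:stars}. For $n=2$, the polygon has at least five sides,
so some vertex avoids any two given sides, and the same proof applies.
By the description of $\bar v$ in Proposition~\ref{prop:ring},
\begin{equation}\label{eq:walls}
\text{distinct walls of $P$ lie in distinct $\widetilde D$-orbits.}
\end{equation}

An element of $\widetilde D$ that normalizes $W$ permutes the tiles.
After multiplication by an element of $W$, it preserves $P$. It then
fixes every $e_v$ by \eqref{eq:walls}, and so is the identity. Thus $G$
is its own normalizer in $D$. A proper subgroup of a finite $2$-group
is never its own normalizer, so $G$ is a Sylow $2$-subgroup of $D$. In
particular, neither $D$ nor $\widetilde D$ has an element of order $4$.

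Next let $t\in\widetilde D$ have odd order. Put $\Gamma_0=\Gamma$, and
let $\Gamma_{j+1}$ be generated by the squares in $\Gamma_j$. For
$j\geq1$, the finite $2$-group $\Gamma/\Gamma_j$ has Frattini quotient
$H_1(\Gamma;\bbZ_2)$, on which $t$ acts trivially. By Burnside's
theorem \cite[Theorem~5.1.4]{Go}, $t$ acts trivially on
$\Gamma/\Gamma_j$. The Tits representation embeds $W$ in the group of
integer matrices congruent to the identity mod $2$. So $\Gamma$ is
residually a finite $2$-group, and $\bigcap_j\Gamma_j=1$. Thus $t$
centralizes the lattice $\Gamma$, and $t=1$. We conclude that every
element of finite order in $\widetilde D$ has order at most $2$.

Let $W'$ be generated by all the reflections in $\widetilde D$. By the
last paragraph, any two of its mirrors are disjoint or orthogonal. We
count facets, as Felikson and Tumarkin do for general reflection
subgroups \cite{FT}. Suppose a mirror $H$ of $W'$ cuts $P$ into two
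pieces. Both pieces are right-angled. By
Proposition~\ref{prop:nerve}(2), the first has two facets disjoint from
$H$. The second therefore loses at least two facets of $P$ and gains
only one. Repeating the argument, we reach a fundamental chamber of
$W'$ with fewer facets than $P$. Every mirror of $W'$ is
$W'$-equivalent to a wall of this chamber, which contradicts
\eqref{eq:walls}. So no mirror cuts $P$, and $W'=W$. Hence $W$ is
normal in $\widetilde D$. Since $G$ is its own normalizer, $D=G$.
\end{proof}

Let $\Sigma_\lambda$ be the group of symmetries of $P$ that normalize
$\Gamma_\lambda$.

\begin{corollary}\label{cor:isom}
Let $n\geq2$. Every isometry between small covers of pure polytopes in
$\bbH^n$ is an equivalence followed by a deck transformation. In
particular, $\Isom(M_\lambda)=(\bbZ_2)^d\rtimes\Sigma_\lambda$. For
$n\geq3$, the group $\Sigma_\lambda$ is the full automorphism group of
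the graded ring $H^*(M_\lambda;\bbZ_2)$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:kernel}, a lift of an isometry conjugates $W_P$ to
$W_Q$, so it carries $P$ to a $W_Q$-translate of $Q$. This gives the
first two statements. The action of $\Sigma_\lambda$ on cohomology is
faithful by Theorem~\ref{thm:kernel}, and it gives all automorphisms by
Theorem~\ref{thm:main}.
\end{proof}

\section{Mixed polytopes and larger covers}

We now let $P$ be any right-angled polytope of finite volume, and let
$\lambda:W\rightarrow(\bbZ_2)^r$ be any epimorphism with torsion-free
kernel. We call $\lambda$ a {\em labeling of rank $r$}, and define
$M_\lambda$ and equivalence as before. If $P$ has a finite vertex, the
least possible index is $2^n$, so labelings of rank $n$ are the natural
small covers. The next lemma lets us build isometric covers of
non-congruent polytopes.

\begin{lemma}\label{lem:half}
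Let $\lambda$ be a labeling of rank $r$ of a polytope $X$ with $m$
facets. Let $\rho$ be a reflection that preserves $X$ and the label
$\lambda(s_v)$ of each facet, and that maps exactly $m_\rho$ facets to
themselves. Then the half $X_\rho$ of $X$ on one side of the mirror is
right-angled, has $1+(m+m_\rho)/2$ facets, and has a labeling of rank
$r+1$ with kernel $\Gamma_\lambda$.
\end{lemma}

\begin{proof}
A facet that meets the mirror also meets its own image. Adjacent facets
have different labels, so this facet is preserved by $\rho$ and is
orthogonal to the mirror. The other facets are exchanged in pairs, which
gives the count. The reflection group of $X_\rho$ is
$W_X\rtimes\langle\rho\rangle$, and we extend $\lambda$ by sending
$\rho$ to a new basis vector.
\end{proof}

\noindent{\bf Mixed polytopes.} For $n=3$, let $Y$ be the regular ideal
octahedron, with facets indexed by the vectors $(\pm1,\pm1,\pm1)$.
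Label them by the two basis vectors of $(\bbZ_2)^2$, according to the
parity of the number of minus signs. Let $\rho_1$ exchange the first
two coordinates, let $\rho_2$ exchange and negate them, and put
$u=(1,-1,1)$ and $v=(-1,1,1)$.

For $n=4$, let $Y$ be the regular ideal $24$-cell. Its facets are
indexed by the vectors $\pm\epsilon_i$ and
$\frac12(\pm1,\pm1,\pm1,\pm1)$, where the $\epsilon_i$ are the standard
basis, and two are adjacent when their inner product is $\frac12$.
Label the $\pm\epsilon_i$ by one basis vector of $(\bbZ_2)^3$, and the
rest by the other two, according to parity. Let $\rho_1$ exchange the
first two coordinates, let $\rho_2$ exchange the last two, and put
$u=\epsilon_1$ and $v=\epsilon_2$.

In both cases the $\rho_i$ preserve labels and $uv$ is a non-edge. The
reflection $\rho_1$ exchanges $u$ and $v$, while $\rho_2$ fixes each.
So $X=Y\cup s_uY\cup s_vY$ is an ideal right-angled polytope, with an
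inherited labeling $\lambda$ of rank $n-1$, and Lemma~\ref{lem:half}
applies to both reflections. The walls of $X$ are the $H_x$ with
$x\neq u,v$, the $s_uH_x$ with $x\notin N[u]$, and the $s_vH_x$ with
$x\notin N[v]$. This gives the counts in Table~\ref{tab:mixed}.

\begin{table}[ht]
\caption{Numbers of facets\label{tab:mixed}}
\begin{tabular}{||c||c|c|c||c|c||} \hline
$n$ & $m$ & $m_{\rho_1}$ & $m_{\rho_2}$ & $X_{\rho_1}$ & $X_{\rho_2}$\\ \hline
$3$ & $14$ & $4$ & $6$ & $10$ & $11$\\ \hline
$4$ & $52$ & $12$ & $24$ & $33$ & $39$\\ \hline
\end{tabular}
\end{table}

Each half has a finite vertex, because each mirror is orthogonal to
$n-1$ pairwise adjacent facets of $X$. For $\rho_1$, take $(1,1,\pm1)$
when $n=3$, and $\epsilon_3$, $\frac12(1,1,1,\pm1)$ when $n=4$. For
$\rho_2$, take the images under $s_u$ of $(-1,1,\pm1)$ when $n=3$, and
of $-\epsilon_1$, $\frac12(-1,\pm1,1,1)$ when $n=4$. Thus the one
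manifold $M_\lambda$ is a small cover of two polytopes with different
numbers of facets.

\medskip

\noindent{\bf Covers of degree $2^{n+1}$.} Let $Y$ be the double of the
right-angled dodecahedron or $120$-cell along a facet. It inherits a
characteristic function from those found in \cite{GS}. Its facets have
$5$ or $6$ neighbors when $n=3$, and $12$ or $17$ when $n=4$, with both
values occurring. So it has adjacent facets $F_u$ and $F_v$ with
$|N(u)|\neq|N(v)|$. Let $X$ be the union of the four copies of $Y$
around $F_u\cap F_v$, with the inherited characteristic function
$\lambda$, and apply Lemma~\ref{lem:half} to $s_u$ and to $s_v$. The
two halves are the doubles of $Y$ along $F_v$ and along $F_u$. If $Y$
has $m'$ facets, they have $2m'-2-|N(v)|$ and $2m'-2-|N(u)|$ facets.
Thus $M_\lambda$ is given by labelings of rank $n+1$ on two
non-congruent compact polytopes.

\medskip

Every such example must involve a mirror symmetry.

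\begin{proposition}
Let $\lambda$ and $\mu$ be labelings of the same rank on right-angled
polytopes $P,Q\subset\bbH^n$ of finite volume. Suppose that no
reflection both preserves $P$ and normalizes $\Gamma_\lambda$. If
$M_\lambda$ and $M_\mu$ are isometric, then they are equivalent.
\end{proposition}

\begin{proof}
Moving $Q$ by an isometry, we may assume that
$\Gamma_\lambda=\Gamma_\mu=\Gamma$. By Sylow's theorem in the finite
group $\Isom(M_\lambda)$, we may also assume that
$\langle W_P,W_Q\rangle/\Gamma$ is a $2$-group. If $W_Q\subset W_P$,
the two groups are equal and we are done.

Otherwise, among the subgroups of $\langle W_P,W_Q\rangle$ that are
generated by reflections and properly contain $W_P$, choose a minimal
one $W'$. Since $W'/\Gamma$ is a $2$-group, $W_P$ lies in a subgroup of
index $2$ in $W'$. The reflections in that subgroup generate a normal
subgroup of $W'$, which equals $W_P$ by minimality. So some reflection
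outside $W_P$ normalizes both $W_P$ and $\Gamma$. Its mirror passes
through the interior of a tile, so it preserves that tile. A
$W_P$-conjugate of it preserves $P$, contrary to the hypothesis.
\end{proof}

We do not know whether inequivalent small covers of mixed polytopes can
be isometric when $n\geq5$.

\end{document}
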